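\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\mb{\mathbf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Common Zeros of Complete Symmetric Polynomials]{A Finiteness Theorem for Common Zeros of Complete Symmetric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, apart from finitely many triples $a<b<c$, every common zero of the complete symmetric polynomials $h_a,h_b,h_c$ in three variables can be scaled so that its nonzero coordinates are roots of unity. It follows that the conjecture of Conca, Krattenthaler and Watanabe, which predicts when these polynomials form a regular sequence, holds for all but finitely many triples. We do not determine the finite set that is left over. The proof shows that any other common zero has a large Galois orbit, and then excludes large orbits by o-minimal counting and a study of collinear points in a torus.
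\end{abstract}
\maketitle

\section{Introduction}

Let $h_d\in\CC[x_1,x_2,x_3]$ be the sum of all monomials of degree $d$. Three forms in three variables are a regular sequence exactly when they have no common zero in $\PP^2$. Conca, Krattenthaler and Watanabe \cite{ckw} proposed the following criterion.

\begin{conj}[Conca--Krattenthaler--Watanabe]\label{conj}
Let $a<b<c$ be positive integers. Then $h_a,h_b,h_c$ is a regular sequence if and only if
\begin{enumerate}
\item $abc\equiv0\pmod 6$;
\item $\gcd(a+1,b+1,c+1)=1$;
\item for every integer $t>2$ there is a $d\in\{a,b,c\}$ with $d+2\not\equiv0,1\pmod t$.
\end{enumerate}
\end{conj}

The necessity of these conditions was observed in \cite{ckw}: if one of them fails, a common zero can be written down using roots of unity. Sufficiency has been checked for special families of degrees; see \cite{ckw}, Kumar and Martino \cite{km}, and Chen \cite{chen}.

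The difficulty is that common zeros of another kind do occur. A common zero of $h_a,h_b,h_c$ gives a linear recurrence sequence of order three that vanishes at $0,1,a+2,b+2,c+2$. Berstel's sequence vanishes at $0,1,4,6,13,52$, although it has nothing to do with roots of unity. Beukers \cite{beukers} showed that six zeros is the maximum for nondegenerate rational sequences of order three, and Beukers and Schlickewei \cite{bs} obtained the bound $61$ for complex ones. Such bounds apply to one sequence at a time, and leave room for infinitely many sequences with five zeros.

We show that, for $h_a,h_b,h_c$, there are only finitely many zeros of this other kind in all (Theorem \ref{t-finite}). Hence \emph{Conjecture \ref{conj} holds whenever $c$ exceeds an absolute constant}, with no restriction on $a$ and $b$. This falls short of the full conjecture, since we neither compute the constant nor check the triples below it.

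The proof follows the strategy of Pila and Zannier \cite{pz}, in the form developed by Habegger and Pila \cite{hp}. That strategy needs two inputs specific to the problem. One is a lower bound for Galois orbits, which we derive from the hypergeometric method of \cite{bt,bs} and from linear forms in logarithms. The other is a geometric argument excluding infinite families.

Section 2 collects elementary facts about common zeros. The bound for Galois orbits is proved in section 3, and the finiteness theorem in section 4. In section 5 we return to Conjecture \ref{conj} and to recurrence sequences.

\section{Basic Properties of Common Zeros}

Let $T$ be the set of points of $\PP^2(\CC)$ with no zero coordinate. It is a two-dimensional torus under coordinatewise multiplication, with identity $\mb1=(1:1:1)$. Put
$$L=\{\,(s_1:s_2:s_3)\in T: s_1+s_2+s_3=0\,\}.$$
We write $\times$ for the cross product. If $S\ne S'$ lie on $L$, then $S$ is orthogonal to both $\mb1$ and $S'/S$, so that
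\begin{equation}\label{e-cross}
S=\mb1\times(S'/S).
\end{equation}

For $n\ge2$ we have the familiar identity
\begin{multline}\label{e-alt}
(x_2-x_3)x_1^n+(x_3-x_1)x_2^n+(x_1-x_2)x_3^n\\
=(x_1-x_2)(x_1-x_3)(x_2-x_3)\,h_{n-2}.
\end{multline}
Suppose that $P=(x_1:x_2:x_3)\in T$ has distinct coordinates, and let $S=(x_2-x_3:x_3-x_1:x_1-x_2)$. By \eqref{e-alt}, the following are equivalent:
\begin{enumerate}
\item $h_{n-2}(P)=0$;
\item $SP^n\in L$;
\item the points $\mb1,P,P^n$ are collinear;
\item there are $\alpha,\beta\in\CC$ with $x_j^n=\alpha x_j+\beta$ for $j=1,2,3$.
\end{enumerate}

\begin{dfn}
A point of $T$ is \emph{sporadic} if its coordinates are distinct and it has infinite order in $T$.
\end{dfn}

\begin{lem}\label{l-circle}
Let $x_1,x_2,x_3$ be distinct. If $|x_j|=|\alpha x_j+\beta|=1$ for all $j$, then $\alpha\beta=0$.
\end{lem}
\begin{proof}
The real part of $\alpha\bar\beta x_j$ does not depend on $j$, and a real line meets the unit circle at most twice.
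\end{proof}

\begin{prop}\label{p-types}
Let $\mathcal D$ be a set of at least two positive integers, and let $P\in\PP^2$ be a zero of $h_d$ for every $d\in\mathcal D$. Then one of the following holds.
\begin{enumerate}
\item[(i)] Up to the order of the coordinates, $P=(1:\zeta:0)$, where $\zeta\ne1$ and $\zeta^{d+1}=1$ for all $d\in\mathcal D$.
\item[(ii)] $P$ has finite order $t>2$ in $T$, and $d+2\equiv0$ or $1\pmod t$ for each $d\in\mathcal D$.
\item[(iii)] $P$ is sporadic.
\end{enumerate}
\end{prop}
\begin{proof}
Since $h_d(1,x,0)=1+x+\dots+x^d$, a point with a zero coordinate is of type (i).

Suppose that $P=(1:1:x)$ with $x\ne0$. Then $x\ne1$, and
$$(x-1)^2h_{n-2}(1,1,x)=x^n-1-n(x-1).$$
So the real function $\varphi(s)=|x|^{2s}-|1+s(x-1)|^2$ vanishes at $0$, at $1$, and at $d+2$ for $d\in\mathcal D$. But it has at most three zeros: if $|x|\ne1$ its third derivative never vanishes, and if $|x|=1$ it is a quadratic polynomial. So this case does not occur.

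Finally, suppose that $P$ has distinct coordinates and finite order $t$. Then $t>2$. By Lemma \ref{l-circle}, $h_d(P)=0$ forces $P^{d+2}=\mb1$ or $P^{d+2}=P$.
\end{proof}

\begin{exa}\label{x-berstel}
Berstel's sequence (see \cite{beukers}) is defined by $u_0=u_1=0$, $u_2=1$ and $u_{n+3}=2u_{n+2}-4u_{n+1}+4u_n$. Here $u_n$ is the value of $h_{n-2}$ at the roots of $x^3-2x^2+4x-4$. These roots give a sporadic common zero of $h_2,h_4,h_{11},h_{50}$. This does not contradict Conjecture \ref{conj}, as none of the four degrees is divisible by $3$.
\end{exa}

\begin{lem}\label{l-two}
If $a<b$, then $h_a$ and $h_b$ have finitely many common zeros. In particular, these zeros are algebraic.
\end{lem}
\begin{proof}
Suppose both vanish on an irreducible curve. This curve is not the line $x_3=0$, and by Proposition \ref{p-types} it meets that line in a point $(\zeta:1:0)$ with $\zeta\ne0,1$. Take points $(x:1:z)$ of the curve with $z\ne0$ that tend to this point, and put $\epsilon=1-1/x$. By \eqref{e-alt},
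$$x^s=1+\epsilon(z+z^2+\dots+z^s)\qquad(s=a+1,\ b+1).$$
Compute $x^{(a+1)(b+1)}$ from each of the two equations and subtract. We get
$$\epsilon z\bigl(b-a+zR(\epsilon,z)\bigr)=0$$
for a polynomial $R$. This is impossible for small $z\ne0$.
\end{proof}

\begin{lem}\label{l-sml}
A sporadic point is a zero of only finitely many $h_d$.
\end{lem}
\begin{proof}
Otherwise, by the Skolem--Mahler--Lech theorem \cite{lech}, the left-hand side of \eqref{e-alt} vanishes on an arithmetic progression, say of difference $M$. Since $P^M\ne\mb1$, one of the $x_j^M$ differs from the other two. Its coefficient is nonzero, which contradicts the linear independence of distinct exponential sequences.
\end{proof}

\section{The Degree Theorem}

Throughout this section, $P$ is a sporadic common zero of $h_a,h_b,h_c$, where $a<b<c$, and
$$A=a+2,\qquad B=b+2,\qquad C=c+2.$$
Let $D$ be the degree over $\QQ$ of the field generated by the ratios of the coordinates of $P$. Thus $P$ has $D$ conjugates. All implied constants are absolute.

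\begin{thm}[Degree Theorem]\label{t-degree}
If $B$ is sufficiently large, then $D\ge C^{1/8}$.
\end{thm}

Let $\hgt$ denote the absolute logarithmic Weil height. For algebraic points of $T$ and integers $k\ge0$ we have
\begin{gather*}
\hgt(QQ')\le\hgt(Q)+\hgt(Q'),\\
\hgt(Q^k)=k\hgt(Q),\qquad \hgt(Q^{-k})\le2k\hgt(Q).
\end{gather*}
For distinct algebraic points of $\PP^2$ we have $\hgt(Q\times Q')\le\hgt(Q)+\hgt(Q')+\log2$.

The proof of the theorem needs three lemmas.

\begin{lem}\label{l-pade}
Let $S\ne S'$ be algebraic points of $L$. Let $m$ be $1$, $3$, or a positive even integer, and put $w=\max(1,\lfloor m/2\rfloor)$. Then
$$w\hgt(S)\le\hgt(S'S^{-m})+O(w).$$
\end{lem}
\begin{proof}
For $m=1$ this follows from \eqref{e-cross}.

For $m=2w$ it is an inequality of Beukers and Schlickewei \cite[Section~2]{bs}, which rests on Pad\'e approximations from \cite{bt}: if $p,q,\alpha,\beta$ are nonzero algebraic numbers with $p+q=1$ and $\alpha p^{2w}+\beta q^{2w}=1$, then
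$$w\hgt(p:q:1)\le\hgt(\alpha:\beta:1)+O(w).$$

For $m=3$, put $R=S'S^{-3}$ and $W=\mb1\times S$. Then $\hgt(W)=\hgt(S)+O(1)$, because the cross product with $\mb1$ is invertible on the plane $s_1+s_2+s_3=0$. The point $S^3$ is orthogonal to $R$, and also to $W$ by \eqref{e-alt} with $n=3$. If $R=W$ we are done. Otherwise $S^3=R\times W$, so $3\hgt(S)\le\hgt(R)+\hgt(S)+O(1)$.
\end{proof}

\begin{lem}\label{l-height}
If $B\ge19$, then $\hgt(P)=O(1/B)$.
\end{lem}
\begin{proof}
Let $S=\mb1\times P$, so that $\hgt(S)\le\hgt(P)+\log2$. The points $SP^B$ and $SP^C$ are distinct and lie on $L$.

Put $\gamma=C/B>1$. If $\gamma\le11/3$, choose $m\in\{1,2,3\}$ with $-1/3\le\gamma-m\le2/3$. Otherwise choose an even $m\ge4$ with $-2/3\le\gamma-m\le4/3$. With $w$ as in Lemma \ref{l-pade}, in both cases
$$\hgt(P^{C-mB})\le\tfrac23wB\hgt(P),\qquad m-1\le2w.$$
That lemma now gives
\begin{align*}
w\hgt(SP^B)&\le\hgt(S^{1-m}P^{C-mB})+O(w)\\
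&\le4w\hgt(S)+\tfrac23wB\hgt(P)+O(w).
\end{align*}
On the other hand, $B\hgt(P)\le\hgt(SP^B)+2\hgt(S)$. Therefore $\frac13B\hgt(P)\le6\hgt(P)+O(1)$.
\end{proof}

The \emph{spread} of a point of $T$ is $\log(\max_j|x_j|/\min_j|x_j|)$.

\begin{lem}\label{l-spread}
There is an absolute $\eta>0$ such that, if $B\ge19$, some conjugate of $P$ has spread at least $\eta/B$.
\end{lem}
\begin{proof}
Consider the polynomial
$$F=\prod_{1\le i<j\le3}(x_i-x_j)(y_i-y_j)(x_iy_j-x_jy_i).$$
Scale $P$ so that $x_3=1$, and evaluate $F$ at $y_j=x_j^B=\alpha x_j+\beta$. Since $P$ has infinite order, $\alpha\beta\ne0$, and so the value of $F$ is nonzero. By Lemma \ref{l-height}, its height is at most an absolute constant $K$. Hence some conjugate of this value has modulus at least $e^{-K}$.

By Lemma \ref{l-circle}, $F$ vanishes whenever the three points $(x_j,y_j)\in\CC^2$ are collinear and all six coordinates have modulus $1$. By compactness there is an $\eta>0$ such that $|F|<e^{-K}$ whenever the three points are collinear and all six moduli lie in $[e^{-\eta},e^\eta]$. So the conjugate found above satisfies $B\bigl|\log|x_j|\bigr|>\eta$ for some $j$.
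\end{proof}

\begin{proof}[Proof of Theorem \ref{t-degree}]
Some ratio of coordinates of $P$ is not a root of unity. So Dobrowolski's theorem \cite{dob} gives $\hgt(P)\gg D^{-2}$, and Lemma \ref{l-height} gives $B\ll D^2$.

Replace $P$ by the conjugate in Lemma \ref{l-spread}, and order the coordinates so that $|x_1|\ge|x_2|\ge|x_3|$. Write $\mb1\times P=(s_1:s_2:s_3)$. This point and $P$ both have bounded height, so $\log|s_3/s_1|=O(D)$. The number
$$\Lambda=1+\frac{s_2}{s_1}\Bigl(\frac{x_2}{x_1}\Bigr)^{C}=-\frac{s_3}{s_1}\Bigl(\frac{x_3}{x_1}\Bigr)^{C}$$
is nonzero, and the second expression shows that $\log|\Lambda|\le O(D)-\eta C/B$.

Matveev's lower bound for linear forms in logarithms \cite{matveev} implies the following. If $\alpha,\beta$ are nonzero numbers of bounded height in a number field of degree $D$, and $\alpha^C\beta\ne1$, then $\log|\alpha^C\beta-1|\ge-O(D^5\log C)$. Applying this to the first expression for $\Lambda$, we obtain
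$$C\ll BD^5\log C\ll D^7\log C.\qedhere$$
\end{proof}

\section{The Finiteness Theorem}

We first fix some notation. Let $N$ be the space of rational cocharacters of $T$; it has dimension $2$ over $\QQ$. Subtori of $T^4$ correspond to subspaces of $\QQ^4\otimes N$. For a subspace $U\subseteq\QQ^4$, let $G_U$ be the subtorus corresponding to $U\otimes N$.

\begin{dfn}
Let $Y$ be an irreducible closed subvariety of $T^4$. The smallest coset of a subtorus that contains $Y$ determines a subspace $V(Y)\subseteq\QQ^4\otimes N$. The \emph{defect} of $Y$ is
$$\df Y=\dim V(Y)-\dim Y.$$
\end{dfn}

Note that $\dim V(Y)$ is the rank of the subgroup of $\CC(Y)^*/\CC^*$ generated by the characters of $T^4$.

Write points of $T^4$ as $(Q_1,\dots,Q_4)$, and put $Q_0=\mb1$. Let $X$ be the closed set on which $Q_0,\dots,Q_4$ are collinear. Let $X^\circ\subset X$ be the open subset on which these five points are distinct and $Q_1$ has distinct coordinates. The formulas $S_0=\mb1\times Q_1$ and $S_i=S_0Q_i$ identify $X^\circ$ with the set of $5$-tuples $(S_0,\dots,S_4)$ of distinct points of $L$. In particular $\dim X^\circ=5$.

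We call an irreducible closed subvariety of $X$ \emph{admissible} if it has positive dimension and meets $X^\circ$.

A \emph{solution} is a pair $(\mb n,P)$, where $\mb n=(1,a+2,b+2,c+2)$ with $0<a<b<c$, and $P$ is a sporadic common zero of $h_a,h_b,h_c$. It gives the point
$$P^{\mb n}=(P,P^{a+2},P^{b+2},P^{c+2}).$$
This point lies in $X^\circ$, and it lies in $G_U$ whenever $\mb n\in U$.

We use three known results.

\medskip\noindent\textbf{Ax's theorem} \cite{ax}. Let $y_1,\dots,y_\rho$, where $\rho\ge1$, be germs of analytic functions that are linearly independent over $\QQ$ modulo constants. Then $\CC(y_1,\dots,y_\rho,e^{y_1},\dots,e^{y_\rho})$ has transcendence degree at least $\rho+1$ over $\CC$.

\medskip\noindent\textbf{The structure theorem} (Poizat \cite[Corollaire~3.7]{poizat}; see also \cite{zilber,bmz}). For every closed subvariety $Z$ of $T^4$ there is a finite set $\mathcal V$ of subspaces with the following property. Every irreducible $Y\subseteq Z$ is contained in an irreducible $Y'\subseteq Z$ with $\df Y'\le\df Y$ and $V(Y')\in\mathcal V$.

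\medskip\noindent\textbf{The counting theorem} (Habegger and Pila \cite[Corollary~7.2]{hp}, refining \cite{pw}). Let $(W_\nu)$ be a family of subsets of $\RR^l\times\RR^m$ definable in the o-minimal structure $\RR_{\mathrm{an},\exp}$ of \cite{dm}, and let $\varepsilon>0$. There is a constant $K$ with the following property. Let $H\ge1$, and let $\Sigma\subseteq W_\nu$ consist of points $(k,z)$ with $k\in\ZZ^l$ and $\|k\|_\infty\le H$. Suppose that these points have more than $KH^\varepsilon$ different $z$'s. Then there is a continuous path $(k(\tau),z(\tau))$, $0\le\tau\le1$, in $W_\nu$, analytic for $0<\tau<1$, such that $k(\tau)$ is semialgebraic, $z(\tau)$ is nonconstant, and $z(0)$ is the $z$ of a point of $\Sigma$.

\medskip
We can now state the main result.

\begin{thm}[Finiteness Theorem]\label{t-finite}
There are only finitely many quadruples $(a,b,c,P)$ such that $0<a<b<c$ and $P$ is a sporadic common zero of $h_a,h_b,h_c$.
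\end{thm}

\begin{proof}
The argument uses Lemmas \ref{l-coset}, \ref{l-secant} and \ref{l-four}, which are proved afterwards.

Suppose there are infinitely many solutions. By Lemmas \ref{l-two} and \ref{l-sml}, only finitely many of them have $b$ below any given bound. So infinitely many vectors $\mb n$ occur. Choose a subspace $U\subseteq\QQ^4$ of least dimension $u$ that contains infinitely many of these vectors, and consider only solutions with $\mb n\in U$. Each proper subspace of $U$ contains only finitely many of the $\mb n$. Also $u\ge2$, because $n_1=1$.

Let $Z$ be the closure of $X^\circ\cap G_U$ in $T^4$. By Lemma \ref{l-secant},
\begin{equation}\label{e-dimZ}
\dim Z\le2u-3.
\end{equation}

Identify $T$ with $(\CC^*)^2$, and let $\Log$ be the principal logarithm, taken coordinatewise. For $\nu\in\RR^4$ put
\begin{multline*}
W_\nu=\{\,(k_2,k_3,k_4;Q)\in(\RR^2)^3\times Z:\\
\nu_j\Log Q_1-\Log Q_j=2\pi\sqrt{-1}\,k_j\text{ for }j=2,3,4\,\}.
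\end{multline*}
This family is definable in $\RR_{\mathrm{an},\exp}$. Take a solution $(\mb n,P)$ with $b$ large, and let $C=n_4$. Each conjugate of $P^{\mb n}$ lies in $Z$, and gives a point of $W_{\mb n}$ with $k$ integral and $\|k\|_\infty\le C$. By Theorem \ref{t-degree} there are at least $C^{1/8}$ conjugates. The counting theorem, with $\varepsilon=1/9$, gives a path $(k(\tau),Q(\tau))$ in $W_{\mb n}$. After replacing $P$ by a conjugate, we have $Q(0)=P^{\mb n}$.

Let $Y$ be the Zariski closure of the image of $Q(\tau)$. Since the path is analytic and nonconstant, $Y$ is irreducible of positive dimension. It contains $P^{\mb n}$, so it is admissible. Put
$$\rho=\dim V(Y),\qquad \delta=\dim\bigl(V(Y)\cap(\mb n\otimes N)\bigr)\le2.$$
Restrict $\tau$ to an open interval on which $y(\tau)=\Log Q(\tau)\in\CC^8$ is analytic. Then $y(\tau)$ lies in a translate of $V(Y)\otimes\CC$, and its coordinates span a $\QQ$-space of dimension $\rho$ modulo constants. The linear map $y\mapsto(n_jy_1-y_j)_{j=2,3,4}$ has kernel $\mb n\otimes N\otimes\CC$, and it sends $y(\tau)$ to $2\pi\sqrt{-1}\,k(\tau)$. As $k(\tau)$ is semialgebraic, $\CC(y(\tau))$ has transcendence degree at most $1+\delta$. Ax's theorem gives $\rho+1\le\dim Y+1+\delta$, that is,
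$$\df Y\le\delta.$$

Now enlarge $Y$ to $Y'\subseteq Z$ by the structure theorem. Then $Y'$ is admissible, $\df Y'\le\delta$, and $V(Y)\subseteq V(Y')\subseteq U\otimes N$. By \eqref{e-dimZ}, $\dim V(Y')\le2u-1$. Hence
$$\{\,v\in U: v\otimes N\subseteq V(Y')\,\}$$
is a proper subspace of $U$, and it belongs to a fixed finite list. After discarding finitely many $\mb n$, we may assume that $\mb n$ is not in this subspace. Then $\delta\le1$. By Lemma \ref{l-coset}, $\df Y'=\delta=1$.

Thus, for infinitely many $\mb n$, some point $P^{\mb n}$ lies on an admissible $Y'$ of defect $1$ such that $V(Y')\in\mathcal V$ and $V(Y')\cap(\mb n\otimes N)\ne0$. Since $\mathcal V$ is finite, this contradicts Lemma \ref{l-four}.
\end{proof}

\begin{rem}
Habegger's bounded height theorem \cite{hab} gives no information on $X^\circ$. Fixing $Q_1,Q_2,Q_3$ and moving $Q_4$ along their line shows that $X^\circ$ is covered by anomalous curves. This is why we bounded heights directly in section 3.
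\end{rem}

It remains to prove the geometric lemmas. On an admissible $Y$ we regard $S_0,\dots,S_4$ as five distinct points of $L$ with coordinates in $\CC(Y)$, and we write
$$S_i=(t_i:1-t_i:-1).$$
The $t_i$ generate $\CC(Y)$. The number $\dim V(Y)$ is the multiplicative rank, modulo constants, of the functions $t_i/t_j$ and $(1-t_i)/(1-t_j)$. By \eqref{e-cross}, if $S_i/S_j$ is constant for some $i\ne j$, then $S_i$ and $S_j$ are constant.

\begin{lem}\label{l-coset}
An admissible subvariety has positive defect.
\end{lem}
\begin{proof}
Otherwise there is an admissible coset of dimension one, say
$$Q_i=(\gamma_{i1}\mu^{k_{i1}}:\gamma_{i2}\mu^{k_{i2}}:\gamma_{i3}\mu^{k_{i3}}),\qquad \mu\in\CC^*.$$
We regard the vectors $k_i\in\ZZ^3$ modulo $(1,1,1)$, with $k_0=0$.

These five vectors are distinct. Indeed, if two of them agreed, some $S_i$ would be constant. Each $S_j$ would then have monomial coordinates with sum zero, and would be constant too.

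Write $S_0=(f_1:f_2:f_3)$ with polynomials $f_j$ in $\mu$. Let $o$ be the vector of their orders at $0$, and $g$ the vector of their degrees. Since $S_0Q_i\in L$, the least entry of $k_i+o$ occurs twice, and so does the greatest entry of $k_i+g$. Hence, modulo $(1,1,1)$,
$$k_i+o\equiv se_j,\qquad k_i+g\equiv-s'e_{j'},$$
where $s,s'\ge0$ and $e_j,e_{j'}$ are standard basis vectors, all depending on $i$. The sum $se_j+s'e_{j'}$ does not depend on $i$: it is the representative of $o-g$ with least entry $0$.

If this sum has two nonzero entries, there are only two possibilities for $k_i$, a contradiction. So it is a multiple of one basis vector, say $e_3$, and $k_i\equiv m_ie_3$ with distinct integers $m_i$. Then, for almost all $\mu$, the vector $(\gamma_{i3}\mu^{m_i})_i\in\CC^5$ lies in the span of the two fixed vectors $(\gamma_{i1})_i$ and $(\gamma_{i2})_i$. But as $\mu$ varies these vectors span $\CC^5$.
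\end{proof}

\begin{lem}\label{l-secant}
Let $U\subseteq\QQ^4$ have dimension $u\ge2$ and contain a vector with distinct nonzero entries. Then $\dim(X^\circ\cap G_U)\le2u-3$.
\end{lem}
\begin{proof}
The case $u=4$ is clear, so let $u\le3$. Let $H$ be the subtorus of $(\CC^*)^4\subset\PP^4$ corresponding to $U$. The five homogeneous coordinates restrict to distinct characters of $H$, so $H$ spans $\PP^4$.

Write a point of $X^\circ\cap G_U$ as $Q_i=(\xi_i:\xi'_i:1)$. Then $\xi$ and $\xi'$ lie in $H$. The $3\times5$ matrix with columns $Q_0,\dots,Q_4$ has rank $2$. So its rows $\xi,\xi',1$ are three distinct points on a line $\ell\subset\PP^4$. Because the $Q_i$ are distinct, the five coordinates of $\PP^4$ vanish at five distinct points of $\ell$. Their ratios are therefore multiplicatively independent on $\ell$, and $\ell$ is not contained in the closure $\overline H$.

Thus there are finitely many $\xi'$ for each $\xi$, and $\dim(X^\circ\cap G_U)\le u$. This settles the case $u=3$. Suppose that $u=2$ and that the dimension is $2$. Then the line joining $1$ to a general point of $H$ meets $H$ a third time. Translating by $H$, we see that the general secant of the surface $\overline H\subset\PP^4$ is a trisecant. A general hyperplane section of $\overline H$ is an irreducible curve spanning $\PP^3$, so this contradicts the trisecant lemma \cite[Chapter~III, \S1]{acgh}.
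\end{proof}

\begin{lem}\label{l-dim}
An admissible $Y$ of defect $1$ has dimension at most $2$.
\end{lem}
\begin{proof}
Let $r=\dim Y\ge3$. After renumbering, $t_0,\dots,t_{r-1}$ are algebraically independent. The $2r-2$ functions
\begin{equation}\label{e-ratios}
t_i/t_0,\qquad (1-t_i)/(1-t_0)\qquad(1\le i<r)
\end{equation}
are multiplicatively independent modulo constants. So $2r-2\le r+1$, which forces $r=3$. Moreover, up to additive constants, $\log(t_3/t_0)$ and $\log\bigl((1-t_3)/(1-t_0)\bigr)$ are rational linear combinations of the logarithms of the functions \eqref{e-ratios}.

Use $t_0,t_1,t_2$ as local coordinates, and put $\phi=\log t_3$. The mixed second derivatives of both $\phi$ and $\log(1-e^\phi)$ vanish. Hence $\partial_i\phi\,\partial_j\phi=0$ for $i\ne j$, and $t_3$ depends on at most one coordinate. By symmetry we may take this coordinate to be $t_0$. Then the two linear combinations above do not involve $t_1$ or $t_2$, so they are zero. Thus $S_3/S_0$ is constant, and so is $S_0$, a contradiction.
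\end{proof}

\begin{lem}\label{l-mono}
If $Y$ is admissible and $V(Y)\subseteq\QQ^4\otimes e$ for some nonzero $e\in N$, then $\dim V(Y)\ge3$.
\end{lem}
\begin{proof}
Take a primitive character of $T$ that vanishes on $e$. After permuting coordinates and inverting the character if necessary, its restriction to $L$ is, up to sign,
$$f(t)=t^p(1-t)^q,\qquad p\ge1,\quad q\ge0,\quad\gcd(p,q)=1.$$
By hypothesis $f(t_i)=\gamma_i\lambda$, where $\lambda=f(t_0)$ and $\gamma_i\in\CC^*$. Here $\lambda$ is nonconstant, since $\dim Y>0$. It suffices to show that the relations
\begin{equation}\label{e-rel}
\prod_{i=0}^4(1-t_i)^{m_i}\in\CC^*,\qquad m_0+\dots+m_4=0,
\end{equation}
form a group of rank at most $1$.

If $q=0$, then $t_i=\gamma_i\lambda$ with distinct $\gamma_i$, and there are no nontrivial relations.

Let $q\ge1$ and $M=p+q$. The map $f$ is totally ramified at $\infty$. Apart from $0$ and $\infty$ it has just one branch value $\lambda_*$, over which there is a single simple ramification point. So its monodromy group is generated by an $M$-cycle and a transposition, whose product has cycles of lengths $p$ and $q$. Since $\gcd(p,M)=1$, this group is the symmetric group $\mathfrak S_M$.

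Consider the Galois module
$$\Omega=\bigl(\overline{\CC(\lambda)}^{\,*}/\CC^*\lambda^\ZZ\bigr)\otimes\QQ.$$
For $\gamma\in\CC^*$, let $\Omega_\gamma$ be spanned by the classes of $1-t$, where $t$ runs over the $M$ roots of $f(t)=\gamma\lambda$. These classes are nonzero, since $1-t$ and $f(t)$ are multiplicatively independent. Their sum is zero, since $\prod(1-t)=\pm\gamma\lambda$. Hence $\Omega_\gamma$ is the standard representation of $\mathfrak S_M$, and that sum is the only relation among the $M$ classes.

The inertia groups over $\lambda=\lambda_*/\gamma$ act on $\Omega_\gamma$ through all the transpositions, so they fix no nonzero vector there. They act trivially on $\Omega_{\gamma'}$ for $\gamma'\ne\gamma$. Therefore the sum of the spaces $\Omega_\gamma$ is direct.

It follows that in \eqref{e-rel} the vector $(m_i)$ is a linear combination of the indicator vectors of the complete sets of roots contained in $\{t_0,\dots,t_4\}$. As $M\ge2$, there are at most two such sets. The condition $\sum m_i=0$ leaves rank at most $1$.
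\end{proof}

\begin{lem}\label{l-four}
Fix a subspace $V\subseteq\QQ^4\otimes N$. There are at most three vectors $\mb n$ with both of the following properties: $V\cap(\mb n\otimes N)\ne0$, and for some solution $(\mb n,P)$ the point $P^{\mb n}$ lies on an admissible $Y$ with $\df Y=1$ and $V(Y)=V$.
\end{lem}
\begin{proof}
Suppose that $\mb n_1,\dots,\mb n_4$ are four such vectors, with points $P_j^{\mb n_j}\in Y_j$. No two of the vectors are proportional, because each has first entry $1$. Choose nonzero tensors $\theta_j=\mb n_j\otimes e_j\in V$.

Suppose first that two of the $e_j$ are proportional, say $e_1$ and $e_2$. Intersect $Y_1$ with the two-dimensional coset through $P_1^{\mb n_1}$ whose direction is spanned by $\theta_1$ and $\theta_2$. Since $Y_1$ is a hypersurface in its own coset, a component of this intersection through $P_1^{\mb n_1}$ has positive dimension. This component is admissible, and it contradicts Lemma \ref{l-mono}.

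So no two of the $e_j$ are proportional. A combination of two of the $\theta_j$ with nonzero coefficients then has tensor rank $2$, and so any three of the $\theta_j$ are linearly independent. By Lemma \ref{l-dim}, $\dim V\le3$. Hence the $\theta_j$ span $V$, the variety $Y_1$ is a surface, and there is a relation $\sum_jc_j\theta_j=0$ with every $c_j\ne0$.

Apply to this relation a nonzero linear form on $N$ that vanishes on $e_4$, and then one that vanishes on $e_3$. We find that $\mb n_3$ and $\mb n_4$ lie in the plane $U$ spanned by $\mb n_1$ and $\mb n_2$. Thus $V\subseteq U\otimes N$. Since $P_1^{\mb n_1}\in G_U$, the surface $Y_1$ is contained in $G_U$. This contradicts Lemma \ref{l-secant} with $u=2$.
\end{proof}

This finishes the proof of Theorem \ref{t-finite}.

\section{The Conca--Krattenthaler--Watanabe Conjecture}

\begin{thm}\label{t-ckw}
There is a constant $c_0$ such that Conjecture \ref{conj} holds for all triples $a<b<c$ with $c\ge c_0$.
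\end{thm}
\begin{proof}
Condition (1) of the conjecture follows from the other two. Indeed, (2) implies that one of $a,b,c$ is even, and (3) with $t=3$ implies that one of them is divisible by $3$.

If (2) fails, take a root of unity $\zeta\ne1$ whose order divides $a+1$, $b+1$ and $c+1$. Then $(1:\zeta:0)$ is a common zero. If (3) fails for $t$, take a primitive $t$-th root of unity $\zeta$. Then $(1:\zeta:\zeta^2)$ is a common zero, by \eqref{e-alt}.

Conversely, suppose that (2) and (3) hold. They exclude types (i) and (ii) of Proposition \ref{p-types}, so every common zero is sporadic. By Theorem \ref{t-finite}, there is no sporadic common zero once $c$ is large enough.
\end{proof}

The Finiteness Theorem also has a consequence for recurrence sequences.

\begin{cor}\label{c-rec}
Let $(u_n)_{n\ge0}$ be a complex linear recurrence sequence of order three with $u_0=u_1=0$ and $u_2\ne0$. Suppose that its characteristic roots $x_1,x_2,x_3$ are nonzero, and that their ratios are not all roots of unity. Then $(u_n)$ has at most four zeros, unless $(x_1:x_2:x_3)$ belongs to a fixed finite subset of $\PP^2$.
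\end{cor}
\begin{proof}
For $n\ge2$ we have $u_n=u_2\,h_{n-2}(x_1,x_2,x_3)$. Apply Proposition \ref{p-types} and Theorem \ref{t-finite}.
\end{proof}

\begin{rem}
The finite set in Corollary \ref{c-rec} is not empty, by Example \ref{x-berstel}. Nor can four be replaced by three. For every $k\ge1$, the curves $h_1=0$ and $h_{6k}=0$ meet, and by Proposition \ref{p-types} all of their common points are sporadic. By Lemma \ref{l-sml}, infinitely many different points arise in this way.
\end{rem}

\end{document}
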